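\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\IG}{I_{\rm G}}
\newcommand{\IE}{I_{\rm E}}

\begin{document}
\title{Ultimate sensitivity of an entangled sensor under the noise of flipping spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entangled sensors are expected to be most useful when their coherence decays
non-exponentially. In a Nuclear Magnetic Resonance (NMR) model of this
situation, each sensor spin is coupled with strength $g$ to $M$
environmental spins that flip at rate $\gamma$. We bound the sensitivity of
this model for all protocols, allowing entanglement, ancillas, feedback and
arbitrarily fast control. For $N$ sensors exposed to a dc field for a time
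$T$, the quantum Fisher information is at most
$(N/M)[(1+\gamma T)/g^2+T/\gamma]$, and a similar formula holds for any
waveform. The Zeno scaling $N^{3/2}$ is therefore impossible unless the
environment is reset. For $M=1$ we construct protocols that attain the bound
asymptotically at every coupling strength, which gives the exact limit. For
every $M$ the bound is attained at weak and at strong coupling. The exact
limit exceeds that of Gaussian noise with the same spectrum by the factor
$1+g^2/\gamma^2$ in long dc measurements.
\end{abstract}

\maketitle

\section{Introduction}

Entanglement can raise the quantum Fisher information (QFI) of $N$ sensors
from order $N$ to order $N^2$, but noise removes much of this gain. Under
Markovian dephasing only a constant factor remains
\cite{Huelga,Escher}, and the optimal constant is known for general
Markovian noise and arbitrary control \cite{DCS,ZhouJiang}. When the
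coherence initially decays quadratically, an intermediate Zeno scaling
$N^{3/2}$ has been predicted \cite{Matsuzaki,Chin,Macieszczak,Smirne} and
studied experimentally \cite{Long}. Ho, Matsuzaki, Matsuzaki and Kondo
built an NMR model of such a sensor \cite{Ho}. Their sensor spins are
coupled to protons that are flipped at random by magnetic impurities. They
showed that dynamical decoupling protects the entangled sensor, and
concluded that an entanglement-enhanced ac sensor of the predicted kind can
be constructed. They did not determine how sensitive it can be.

The Zeno scaling is derived with a fresh environment in every shot, whereas
the protons keep their state from one shot to the next. For Gaussian noise
such correlations can be handled by absorbing the signal into the mean of
the noise. This gives bounds for discrete-time noise \cite{Ghosh}, for
collective noise \cite{Riberi}, and in terms of the zero-frequency spectrum
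\cite{Kaufmann}. The argument fails for flipping spins, because their field
takes discrete values and a perfect record of it would reveal the signal
exactly. The closest result for discrete noise is due to Kurdzia{\l}ek,
Albarelli and Demkowicz-Dobrza\'nski \cite{Kurdzialek}. They computed
numerical bounds for binary Markov dephasing in discrete time, found a gap
to the best known protocols, and left the continuous-time limit open. Mann
et al.\ gave criteria for hidden Markov environments in continuous time
\cite{Mann}. Their criterion for linear growth of the QFI does not apply
here, because the jump operators act on the environment alone.

In this work, we treat the environment of Ref.~\cite{Ho} in continuous time
and obtain two results.
(i) A closed-form bound holds for every protocol, every $N$, every duration
and every waveform. It is linear in $N$.
(ii) The bound is the exact asymptotic limit when each sensor has one
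environmental spin. With any number of environmental spins it is attained
at weak and at strong coupling. We do not know whether it is attained for
several spins at intermediate coupling. All results are analytical, and the
attaining protocols assume ideal fast control and noiseless ancillas.

Section~\ref{sec2} defines the model and derives the bound.
Section~\ref{sec3} constructs the protocols and applies the results to the
molecule of Ref.~\cite{Ho}. Section~\ref{sec4} is a summary, and the
Appendix proves the lemma on which the protocols rest.

\section{Theory}\label{sec2}

We first specify the sensor and the allowed operations, and then bound the
information that they can collect.

\subsection{Sensor and environment}

Sensor qubit $i=1,\dots,N$ has its own environmental spins $a=(i,m)$,
$m=1,\dots,M$, with values $x_a=\pm1$. In the configuration $x$ the
Hamiltonian is
\begin{align}
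H_x(t)&=H_{\rm c}(t)+\frac12\sum_i b_i(t)\,\sigma_z^{(i)},\\
b_i(t)&=\omega f(t)+\sum_m g_m x_{im}.
\end{align}
Here $f$ is a known, real, continuously differentiable waveform on $[0,T]$,
$\omega$ is the amplitude to be estimated, and $g_m>0$. The $x_a$ start
uniformly at random, independently of the sensors. They flip independently,
at rate $\gamma_m>0$ in each direction. This telegraph noise describes
Ising-coupled spins at high temperature, with longitudinal relaxation time
$1/(2\gamma_m)$.

Let $x^a$ denote $x$ with spin $a$ flipped, and put
$(\LL A)_x=\sum_a\gamma_m(A_{x^a}-A_x)$. The unnormalized states
conditioned on $x$ obey
\begin{equation}
\dot\rho_x=-i[H_x,\rho_x]+(\LL\rho)_x .\label{master}
\end{equation}

A protocol may use any number of finite-dimensional noiseless ancillas, any
initial state, any piecewise continuous control $H_{\rm c}(t)$, and any
finite number of instantaneous unitaries. All of these may act jointly on
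sensors and ancillas, but not on the environment. Repeated shots, feedback,
dynamical decoupling and error correction are included, since measurement
records can be kept in ancillas. Estimation is local, and we take the
reference value to be $\omega=0$, because $H_{\rm c}$ can add or cancel a
known field.

The QFI of the final state $\sum_x\rho_x(T)$ is
\begin{equation}
F=\sup_Y\frac{(\partial_\omega\av{Y})^2}{\av{Y^2}},\label{qfi}
\end{equation}
where $Y$ is a Hermitian observable independent of $\omega$. This follows
from the Cauchy--Schwarz inequality, with equality for the symmetric
logarithmic derivative. A locally unbiased estimator has variance at least
$1/F$ \cite{BC}. We write $\F_N(T)$ for the supremum of $F$ over all
protocols.

\subsection{Bound for all protocols}

For a spin with parameters $g$ and $\gamma$, define $I=\IG+\IE$, where
\begin{align}
\IG[f]&=\frac{f(0)^2}{g^2}
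 +\int_0^T\frac{(\dot f+2\gamma f)^2}{4\gamma g^2}\,dt,\\
\IE[f]&=\frac1\gamma\int_0^T f^2\,dt .
\end{align}
Let $I_m$ be $I$ with parameters $g_m$ and $\gamma_m$.

\begin{theorem}\label{th1}
For all $N$ and $T$, and every splitting $f=\sum_mf_m$ into continuously
differentiable functions,
\begin{equation}
\F_N(T)\le N\sum_m I_m[f_m].
\end{equation}
For identical spins, the choice $f_m=f/M$ gives
\begin{equation}
\F_N(T)\le \frac NM\bigl(\IG[f]+\IE[f]\bigr).\label{bound}
\end{equation}
\end{theorem}

The idea is that an observable cannot respond to the signal without also
responding to the flips, and that its response to the flips is part of its
variance. The variance decomposition used below is the standard one for
Markov semigroups \cite{BGL}. Splitting the signal among components of the
noise was used in Ref.~\cite{Ghosh}.

\begin{proof}
Fix a protocol and an observable $Y$. For a family of operators $A_x(t)$,
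put $\av{A}=\sum_x{\rm Tr}\,\rho_xA_x$. Equation~(\ref{master}) gives
\begin{equation}
\frac{d}{dt}\av{A}=\av{\dot A+i[H,A]+\LL A}.\label{dA}
\end{equation}
Evolve $Y$ backwards from $Y_x(T)=Y$, at $\omega=0$, according to
\begin{equation}
-\dot Y_x=i[H_x,Y_x]+(\LL Y)_x .\label{back}
\end{equation}
At an instantaneous unitary we conjugate $Y_x$ accordingly. Then
$\av{Y^2}$ and $\av{D_a}$ are continuous in time, where
\begin{equation}
D_{a,x}=x_a(Y_x-Y_{x^a}).
\end{equation}
The operator $D_a$ is Hermitian, does not depend on $x_a$, and vanishes at
$t=T$.

\emph{Variance.} Equations~(\ref{dA}) and (\ref{back}) give
\begin{align*}
\frac{d}{dt}\av{Y^2}&=\av{\LL(Y^2)-Y\LL Y-(\LL Y)Y}\\
&=\sum_a\gamma_m\av{D_a^2}.
\end{align*}
Let $y(x)$ be the expectation of $Y_x(0)$ in the initial state of sensors
and ancillas, and let $\E$ denote the average over the environment. The
functions $x_a$ are orthonormal and $\av{D_a}_0=2\E[x_ay]$. Bessel's
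inequality therefore gives
$\av{Y^2}_0\ge\E y^2\ge\sum_a\av{D_a}_0^2/4$. Hence
\begin{equation}
\av{Y^2}_T\ge\sum_a\Bigl(\frac{\av{D_a}_0^2}{4}
 +\gamma_m\int_0^T\av{D_a^2}\,dt\Bigr).\label{var}
\end{equation}

\emph{Response.} Differentiating Eq.~(\ref{master}) with respect to
$\omega$ and using Eq.~(\ref{back}), we find
\begin{equation}
\partial_\omega\av{Y}_T=\sum_{i,m}\int_0^T
 f_m\bigl\langle\tfrac i2[\sigma_z^{(i)},Y]\bigr\rangle\,dt.\label{resp}
\end{equation}
Fix $a=(i,m)$ and write $\sigma_z$ for $\sigma_z^{(i)}$. We have
$H_x-H_{x^a}=g_mx_a\sigma_z$. Subtracting Eq.~(\ref{back}) at $x^a$ from
the same equation at $x$, and multiplying by $x_a$, gives
\begin{equation*}
-\dot D_a=i[H_x,D_a]+\LL D_a-2\gamma_mD_a+ig_m[\sigma_z,Y_{x^a}].
\end{equation*}
By Eq.~(\ref{dA}) and $Y_x=Y_{x^a}+x_aD_a$, it follows that
\begin{align}
\bigl\langle\tfrac i2[\sigma_z,Y]\bigr\rangle
={}&\frac{1}{2g_m}\Bigl(2\gamma_m-\frac{d}{dt}\Bigr)\av{D_a}\nonumber\\
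&+\bigl\langle\tfrac i2x_a[\sigma_z,D_a]\bigr\rangle .\label{key}
\end{align}
The control has dropped out of this identity. Insert it into
Eq.~(\ref{resp}) and integrate by parts, using $D_a(T)=0$. With
$\kappa_m=(\dot f_m+2\gamma_mf_m)/(2g_m)$, the result is
\begin{align}
\partial_\omega\av{Y}_T={}&\sum_a\frac{f_m(0)}{g_m}\frac{\av{D_a}_0}{2}
\nonumber\\
&+\sum_a\int_0^T{\rm Re}
\bigl\langle(\kappa_m+if_mx_a\sigma_z)D_a\bigr\rangle\,dt .\label{resp2}
\end{align}
Since $\sigma_z^2=1$, the integrand has modulus at most
$(\kappa_m^2+f_m^2)^{1/2}\av{D_a^2}^{1/2}$. The Cauchy--Schwarz inequality
and Eq.~(\ref{var}) now give
\begin{equation*}
\frac{(\partial_\omega\av{Y}_T)^2}{\av{Y^2}_T}\le
N\sum_m\Bigl(\frac{f_m(0)^2}{g_m^2}
 +\int_0^T\frac{\kappa_m^2+f_m^2}{\gamma_m}\,dt\Bigr).
\end{equation*}
The right-hand side is $N\sum_mI_m[f_m]$.
\end{proof}

\subsection{Dc and ac fields}

For $f=1$ and identical spins, Eq.~(\ref{bound}) becomes
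\begin{equation}
\F_N(T)\le\frac NM\Bigl(\frac{1+\gamma T}{g^2}+\frac T\gamma\Bigr).
\label{dc}
\end{equation}
For arbitrary spins and long times, define
\begin{equation}
S_*(\Omega)=\sum_m\frac{4\gamma_mg_m^2}{\Omega^2+4\gamma_m^2+4g_m^2}.
\label{Sstar}
\end{equation}
Taking $f_m/f$ proportional to the $m$th term of this sum, we obtain
\begin{equation}
\limsup_{T\to\infty}\frac{\F_N(T)}{NT}\le
\begin{cases}
1/S_*(0),& f=1,\\
1/[2S_*(\Omega)],& f=\cos\Omega t .
\end{cases}\label{rate}
\end{equation}

The noise spectrum is Eq.~(\ref{Sstar}) without the term $4g_m^2$ in the
denominator. For Gaussian noise with that spectrum, the limit is set by the
spectrum itself \cite{Kaufmann}. For identical spins, the Gaussian limit
corresponds to the term $N\IG/M$, the Fisher information of a perfect
record of $N$ Ornstein--Uhlenbeck fields. The additional term $N\IE/M$ is
the familiar limit for sensors that are erased at rate $M\gamma$
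\cite{DM,Niroula}.

Equation~(\ref{dc}) also shows where the Zeno scaling comes from. Its term
$N/(Mg^2)$ does not grow with $T$, and it is collected again whenever the
environment is reset. Independent shots of length $t\propto N^{-1/2}$ thus
allow a QFI of order $N^{3/2}T$. Without a reset this term is available
only once. For a fixed waveform, entanglement and dynamical decoupling can
change the coefficient of $N$, but not the exponent.

\section{Protocols}\label{sec3}

We now take identical environmental spins and $f\not\equiv0$, and show
that the bound can be reached.

\begin{theorem}\label{th2}
{\rm (a)} For $M=1$ and all $g$, $\gamma$, $T$ and $f$,
\begin{equation}
\lim_{N\to\infty}\F_N(T)/N=\IG[f]+\IE[f].
\end{equation}
{\rm (b)} For $M=1$ and every $N\ge1$, the limit in Eq.~(\ref{rate}) exists
and equals the right-hand side.

\noindent
{\rm (c)} For every $M$, the ratio of
$\liminf_{N\to\infty}\F_N(T)/N$ to $I[f]/M$ tends to one as $g\to0$ and as
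$g\to\infty$, with $\gamma$, $T$ and $f$ fixed.
\end{theorem}

The upper bounds follow from Theorem~\ref{th1}. The next four subsections
prove the lower bounds.

\subsection{Collective readout}

Consider one sensor with its own ancillas, a pure initial state
$\ket\psi$, and finitely many instantaneous unitaries. Let $U(t)$ be the
evolution for a given noise history. Attach Hermitian operators $K_l$ to
finitely many times $t_l$, and put
\begin{equation}
Y=\sum_lU(t_l)^\dagger K_lU(t_l).
\end{equation}
We call this a \emph{scheme}. In this section $\av{A}$ means
$\E\langle\psi|A\ket\psi$. The response and variance of the scheme, at
$\omega=0$, are
\begin{equation}
s=\partial_\omega\av{Y},\qquad V=\av{Y^2}-\av{Y}^2 .
\end{equation}
The operator $Y$ involves several times and cannot be measured on a single
copy. Its sum over many copies can be read out by coupling them weakly to
a common meter.

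\begin{lemma}\label{lem}
{\rm (i)} A scheme on $[0,T]$ with $V>0$ gives
\begin{equation}
\liminf_{N\to\infty}\F_N(T)/N\ge s^2/V .
\end{equation}
{\rm (ii)} If $T_0$ and $T_{\rm w}$ are periods of $f$, a scheme on
$[0,T_0]$ with $V>0$ gives, for every $N$,
\begin{equation}
\liminf_{T\to\infty}\frac{\F_N(T)}{NT}\ge
\frac{s^2}{V}\,\frac{\tanh\gamma T_{\rm w}}{T_0+T_{\rm w}} .\label{long}
\end{equation}
{\rm (iii)} Both statements remain true if some $K_l$ are multiplied by the
total field $b(t_l)$, including its signal part.
\end{lemma}

The proof is in the Appendix. The mechanism is that of measurement-induced
spin squeezing \cite{Kuzmich}. The cancellation of projection noise plays
the same role in optimal Markovian protocols \cite{UOK,ZhouJiang}.

All schemes below divide $[0,T]$ into intervals. Where a probe is needed,
a fresh qubit in the $+1$ eigenstate $\ket+$ of $\sigma_x$ is swapped into
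the sensor for the interval. After it acquires the phase
$\phi=\int b\,dt$, its Heisenberg operators are
\begin{align}
\sigma_x(t)&=\sigma_x\cos\phi-\sigma_y\sin\phi,\nonumber\\
\sigma_y(t)&=\sigma_y\cos\phi+\sigma_x\sin\phi .\label{heis}
\end{align}

\subsection{Weak coupling}

Let $\tau=T/n$ and $r=e^{-2\gamma\tau}$, and write $f_j=f(j\tau)$ and
$b_j=b(j\tau)$. By Lemma~\ref{lem}(iii) we may use the best linear
estimator,
\begin{equation*}
Y_{\rm G}=\frac{1}{Mg^2}\Bigl[f_0b_0+\sum_{j=1}^n
\frac{(f_j-rf_{j-1})(b_j-rb_{j-1})}{1-r^2}\Bigr].
\end{equation*}
At $\omega=0$, the variables $b_0$ and $b_j-rb_{j-1}$ have zero mean and
are uncorrelated. Their variances are $Mg^2$ and $Mg^2(1-r^2)$. Therefore
\begin{equation}
s=V=\frac{1}{Mg^2}\Bigl[f_0^2+\sum_{j=1}^n
\frac{(f_j-rf_{j-1})^2}{1-r^2}\Bigr],\label{sG}
\end{equation}
which tends to $\IG/M$ as $\tau\to0$. Since $\IE/\IG\to0$ as $g\to0$, this
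proves the first half of Theorem~\ref{th2}(c).

\subsection{One environmental spin at any coupling}

For $M=1$ the noise takes only the values $\pm g$. The function
$b^3/g^2-b$ vanishes at both values and has slope $2$ at both. A scheme
that measures this function responds to the signal and is disturbed only
by flips. We construct one whose disturbance per flip is as small as
Theorem~\ref{th1} allows.

Consider one of the $n$ intervals, with local time $u\in[0,\tau]$ and a
fresh qubit. Fix an integer $L$, and define
\begin{equation*}
u_l=\frac{l\tau}{L},\qquad
\mu_l=\frac1{u_l}-\frac1{u_{l+1}}\ \ (1\le l<L),\qquad \mu_L=\frac1\tau .
\end{equation*}
The function $w(u)=\sum_{u_l>u}\mu_l$ equals $1/u_l$ for
$u_{l-1}\le u<u_l$. The three numbers
\begin{gather*}
\alpha=\frac1\tau\int_0^\tau uw\,du,\qquad
\beta=\frac1\tau\int_0^\tau(uw)^2du,\\
c_L=\sum_l\mu_lu_l
\end{gather*}
do not depend on $\tau$. On the $l$th subinterval $1-1/l\le uw\le1$, so
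$\alpha,\beta\to1$ as $L\to\infty$. We also have
$\sum_l\mu_lu_l^2=2\alpha\tau$. Define
\begin{align}
Q={}&\frac1{g^2}\sum_l\mu_l\,b(u_l)\,[1-\sigma_x(u_l)]\nonumber\\
&-c_L\sigma_y(0)-\alpha\tau\,b(\tau).
\end{align}
By Eq.~(\ref{heis}), $Q\ket+=p\ket++q\,\sigma_y\ket+$, where
\begin{align}
p&=\frac1{g^2}\sum_l\mu_lb(u_l)[1-\cos\phi(u_l)]-\alpha\tau b(\tau),\\
q&=\frac1{g^2}\sum_l\mu_lb(u_l)\sin\phi(u_l)-c_L .
\end{align}

We evaluate these at $\omega=0$ as $\tau\to0$ with $L$ fixed. The error
terms are uniform over intervals and noise histories. Because
$\sum_l\mu_l=L/\tau$ and $|\phi|\le g\tau$, every history satisfies
\begin{equation}
p=O(\tau),\qquad\partial_\omega p=O(\tau),\qquad q=O(1).
\end{equation}
If the interval contains no flip, then $b=\pm g$ and $\phi=bu$. Expanding
the sine and cosine in interval $j$ gives
\begin{gather}
p=O(\tau^3),\qquad q=O(\tau^2),\nonumber\\
\partial_\omega p=2\alpha\tau f_j+O(\tau^2).
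\end{gather}
If there is exactly one flip, at time $u_*$, then $b\phi/g^2$ equals $u$
before it and $u-2u_*$ after it. Hence
\begin{equation}
q=-2u_*w(u_*)+O(\tau^2).
\end{equation}
One flip has probability $\gamma\tau+O(\tau^2)$, and its time is uniformly
distributed. Two or more flips have probability $O(\tau^2)$. Thus
\begin{align}
\E\,q^2&=4\beta\gamma\tau+O(\tau^2),\nonumber\\
\E\,\partial_\omega p&=2\alpha\tau f_j+O(\tau^2).\label{pq}
\end{align}

Now take $Y=Y_{\rm G}+\sum_jf_jQ_j/(2\gamma)$, where $Q_j$ belongs to
interval $j$. With $\sigma_y^{[j]}$ acting on the qubit of that interval,
\begin{equation*}
Y\ket\psi=\Bigl(Y_{\rm G}+\sum_j\frac{f_jp_j}{2\gamma}\Bigr)\ket\psi
+\sum_j\frac{f_jq_j}{2\gamma}\,\sigma_y^{[j]}\ket\psi .
\end{equation*}
The vectors $\ket\psi$ and $\sigma_y^{[j]}\ket\psi$ are orthonormal.
Moreover, $\sum_j|p_j|\le O(\tau^2)+O(\tau)\,n_{\rm flip}$, where the total
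number of flips $n_{\rm flip}$ is Poisson distributed with mean $\gamma T$.
This sum therefore tends to zero in mean square. Equations~(\ref{sG}) and
(\ref{pq}) give, as $\tau\to0$,
\begin{equation}
s\to\IG+\alpha\IE,\qquad V\to\IG+\beta\IE .
\end{equation}
Letting $L\to\infty$ makes $s^2/V$ arbitrarily close to $\IG+\IE$.
Lemma~\ref{lem}(i) then proves Theorem~\ref{th2}(a).

For Theorem~\ref{th2}(b), apply Eq.~(\ref{long}) to these schemes, and let
first $T_0$ and then $T_{\rm w}$ tend to infinity. In this long-time
protocol each sensor is entangled only with its own ancillas.

\subsection{Strong coupling}\label{strong}

Let $M$ be arbitrary, $g>\gamma$, and $\nu=(g^2-\gamma^2)^{1/2}$. We sense
for times at which the coherence revives, and check between these
intervals whether a flip has occurred. The check turns dephasing into
erasure, whose advantage is discussed in Ref.~\cite{Niroula}. Tracking a
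telegraph signal with an auxiliary qubit was studied for qubit protection
in Ref.~\cite{Song}.

For one environmental spin, the average of $e^{ig\int x\,dt}$ resolved by
initial and final value is the standard transfer matrix \cite{Paladino}
\begin{equation}
e^{t(igZ+\gamma X-\gamma)}
=e^{-\gamma t}\Bigl[\cos\nu t+\frac{igZ+\gamma X}{\nu}\sin\nu t\Bigr],
\label{transfer}
\end{equation}
where $X$ and $Z$ are Pauli matrices acting on the label $x$. For a
positive integer $\ell$, choose
\begin{equation}
\tau=\frac{2\pi\ell}{\nu},\qquad
\delta=\frac1\nu\Bigl(\frac\pi2+\arcsin\frac\gamma g\Bigr),
\end{equation}
and put $\eta=e^{-M\gamma\tau}$ and $\zeta=e^{-M\gamma\delta}$.

At $t=\tau$ the matrix (\ref{transfer}) is $e^{-\gamma\tau}$ times the
identity. An interval of this length therefore satisfies, for every
function $G$ of the configuration,
\begin{equation}
\E\bigl[e^{i\phi}G(x_{\rm end})\,\big|\,x_{\rm start}\bigr]
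=\eta\,G(x_{\rm start}).\label{revival}
\end{equation}
At $t=\delta$ its row and column sums are $ixe^{-\gamma\delta}$. For a
qubit exposed during an interval of this length, let
$h=\sigma_x\cos(M\pi/2)+\sigma_y\sin(M\pi/2)$. Its mean for a given history
is ${\rm Re}(i^{-M}e^{i\phi})$. Hence
\begin{equation}
\E[h\,|\,x]=\zeta P(x),\qquad P(x)=\prod_mx_m,\label{herald}
\end{equation}
where $x$ is the configuration at either end of the interval. So $h$ is a
check of the parity of the environment.

Alternate checks $h_0,h_1,\dots$ of length $\delta$ with sensing intervals
$\Delta_1,\Delta_2,\dots$ of length $\tau$, beginning and ending with a
check. Define
\begin{gather*}
\Phi_j=\int_{\Delta_j}f\,dt,\qquad A_j=1+\chi h_{j-1}h_j,\\
Y=\sum_j\Phi_j\bigl[A_j\,\sigma_y^{[j]}(T)-c\,\sigma_y^{[j]}(0)\bigr],
\end{gather*}
with the $h_j$ taken at time $T$ and $c=\eta(1+\chi\zeta^2)$. By
Eq.~(\ref{heis}),
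\begin{align*}
Y\ket\psi={}&\sum_j\Phi_jA_j\sin\phi_j\ket\psi\\
&+\sum_j\Phi_j(A_j\cos\phi_j-c)\,\sigma_y^{[j]}\ket\psi .
\end{align*}
The checks commute, so we can treat them as random signs. By
Eqs.~(\ref{revival}) and (\ref{herald}), $A_j\sin\phi_j$ has zero mean given
everything that precedes $\Delta_j$. These terms are therefore
uncorrelated. The same equations give $\E[A_j\cos\phi_j]=c$. The parity has
autocorrelation $e^{-2M\gamma\tau}=\eta^2$, so
$\E A_j^2=1+\chi^2+2\chi\zeta^2\eta^2$. The dependence of the checks on
$\omega$ does not contribute to $s$, because it multiplies $\sin\phi_j$,
whose average vanishes by Eq.~(\ref{revival}). We obtain
\begin{align*}
s&=\eta(1+\chi\zeta^2)\sum_j\Phi_j^2,\\
V&=\sum_j\Phi_j^2\,(\E A_j^2-c^2)\\
&=\bigl[1-\eta^2+\chi^2(1-\eta^2\zeta^4)\bigr]\sum_j\Phi_j^2 .
\end{align*}
The choice $\chi=\zeta^2(1-\eta^2)/(1-\eta^2\zeta^4)$ gives
\begin{gather}
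s^2/V=\Lambda\sum_j\Phi_j^2,\nonumber\\
\Lambda=\frac{1}{e^{2M\gamma\tau}-1}
+\frac{1}{e^{2M\gamma(\tau+2\delta)}-1}.\label{Lambda}
\end{gather}

As $g\to\infty$, take $\ell=\lceil\sqrt{gT}\rceil$. Then $\tau\to0$ and
$\delta/\tau\to0$, so $s^2/V\to\IE/M$. Since $\IG\to0$, this completes the
proof of Theorem~\ref{th2}.

For $f=1$, Eqs.~(\ref{long}) and (\ref{Lambda}) also give an explicit rate
for every $g>\gamma$ and every $N$:
\begin{equation}
\liminf_{T\to\infty}\frac{\F_N(T)}{NT}\ge\frac{\Lambda\tau^2}{\tau+\delta}.
\label{lowrate}
\end{equation}

\subsection{Application to 2-propanol}

In the selective-decoupling case of Ref.~\cite{Ho}, each side $^{13}$C spin
is a sensor with $M=3$ methyl protons. Their coupling
$J\sigma_z\otimes\sigma_z/4$, with $J=2\pi\cdot124$~rad/s, corresponds to
$g=J/2\approx390$~s$^{-1}$. The proton relaxation time of Sample~1 is
$93$~ms, so $\gamma\approx5.4$~s$^{-1}$. We keep only nearest-neighbor
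couplings and neglect direct relaxation of the carbons, which could only
lower the QFI.

Equation~(\ref{rate}), together with Eq.~(\ref{lowrate}) at $\ell=1$
($\tau\approx16.1$~ms and $\delta\approx4.1$~ms), confines the optimal dc
rate at long times to
\begin{equation}
30~{\rm ms}\lesssim\frac{\F_N(T)}{NT}\lesssim62~{\rm ms}.
\end{equation}
Gaussian noise with the same spectrum would allow only
$\gamma/(Mg^2)\approx12~\mu$s. A Gaussian description thus underestimates
the attainable information by more than three orders of magnitude.

For comparison, consider unentangled Ramsey shots of length $\tau$, with
no checks and no ancillas. By Eq.~(\ref{revival}), their $\sigma_y$ outcomes
are uncorrelated and have unit variance and slope $\tau\eta$. They achieve
the rate $\tau e^{-2M\gamma\tau}$, which is $11.4$~ms at $\ell=2$. At long
times no protocol improves on this Fisher information by more than a
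factor of $5.5$, however many sensors are entangled.

Finally, independent short shots with Greenberger--Horne--Zeilinger states
would give the rate $N^2te^{-NMg^2t^2}$, whose maximum is
$N^{3/2}/(g\sqrt{2eM})$. This Zeno prediction violates Eq.~(\ref{rate})
once
\begin{equation}
N>\frac{2e}{M}\Bigl(\frac g\gamma+\frac\gamma g\Bigr)^2,
\end{equation}
which is about $10^4$ for this sample.

\section{Summary}\label{sec4}

We have bounded the sensitivity of sensors dephased by randomly flipping
spins, for all protocols that leave the environment untouched. The bound
is linear in the number of sensors, for dc and ac fields alike. It is the
sum of the limit for Gaussian noise with the same spectrum and the limit
for erasure at the flip rate. With one environmental spin per sensor, this
sum is the exact asymptotic limit at every coupling strength. With several
spins it is exact at weak and at strong coupling. The exact value between
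these regimes remains open, and for 2-propanol our upper and lower bounds
differ by a factor of about two.

\appendix
\section{}

Here we prove Lemma~\ref{lem}. By subtracting a constant from one $K_l$, we
may assume that $\av{Y}=0$ at $\omega=0$.

\emph{Part (i).} Prepare a meter in the uniform superposition of the states
$\ket k$, $k=1,\dots,d$, and run the scheme on all $N$ sensors. At time
$t_l$, apply $e^{-i\theta_kK_l}$ to every copy, controlled by $k$, where
$\theta_k=\epsilon k/\sqrt N$. In the branch with coupling $\theta$, each
copy ends in $U(T)W_\theta\ket\psi$. The operator $W_\theta$ is the
time-ordered product of the factors
$\exp[-i\theta U(t_l)^\dagger K_lU(t_l)]$, so
\begin{equation*}
W_\theta=1-i\theta Y-\theta^2\bigl(\tfrac12Y^2+iB\bigr)+O(\theta^3),
\end{equation*}
where $B$ is a Hermitian sum of commutators.

The environments are independent, so the reduced state of the meter is
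$\varrho_{kk'}=C(\theta_k,\theta_{k'})^N/d$, with
$C(\theta,\theta')=\av{W_{\theta'}^\dagger W_\theta}$. The noise is
bounded, and hence $C$ is analytic in $(\theta,\theta',\omega)$. Up to
terms of third order in these variables,
\begin{align}
\ln C={}&-i(\theta-\theta')s\omega-\tfrac12(\theta-\theta')^2V\nonumber\\
&-i(\theta^2-\theta'^2)\av{B}.\label{lnC}
\end{align}
The last term is a known phase, which we remove by a diagonal unitary on
the meter. Put $\omega=v/\sqrt N$. As $N\to\infty$,
\begin{equation}
\varrho_{kk'}\to\frac1d\,
e^{-i\epsilon(k-k')sv-\epsilon^2(k-k')^2V/2},\label{meter}
\end{equation}
and the derivatives with respect to $v$ also converge.

Measure $R=(S-S^\dagger)/(2i)$, where
$S=\sum_{k<d}\ket k\langle k+1|$. We have
$R^2\le(2-S^2-S^{\dagger2})/4$. In the limiting state at $v=0$,
\begin{align*}
|\partial_v\av{R}|&=(1-1/d)\,\epsilon|s|\,e^{-\epsilon^2V/2},\\
\av{R^2}&\le\tfrac12\bigl[1-(1-2/d)\,e^{-2\epsilon^2V}\bigr].
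\end{align*}
Insert these into Eq.~(\ref{qfi}), use
$\partial_\omega=\sqrt N\partial_v$, and let $d\to\infty$. This gives
\begin{equation*}
\liminf_{N\to\infty}\frac{\F_N(T)}{N}\ge
\frac{\epsilon^2s^2}{\sinh(\epsilon^2V)} .
\end{equation*}
The limit $\epsilon\to0$ proves part (i).

\emph{Part (ii).} Run the scheme $n$ times on one sensor, with fresh
ancillas and a fresh copy of $\ket\psi$ each time, and wait for a time
$T_{\rm w}$ after each run. Couple all runs to one meter, with
$\theta_k=\epsilon k/\sqrt n$. For a given history the overlap between two
branches factorizes over the runs. By the Markov property, its average is
$C_n=\mathbf 1^{\sf T}\mathsf A^n\boldsymbol\pi$. Here $\boldsymbol\pi$ is
the uniform distribution, and the $2^M\times2^M$ matrix $\mathsf A$ is
analytic in $(\theta,\theta',\omega)$.

At $\theta=\theta'=0$, $\mathsf A$ is the transition matrix of the
environment and has the simple dominant eigenvalue $1$. Near the origin we
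therefore have $C_n=c_0\lambda^n$, up to terms that are exponentially small
in $n$ together with their derivatives. The functions $c_0$ and $\lambda$
are analytic and equal $1$ at $\theta=\theta'=0$. The Taylor coefficients
of $\ln\lambda$ are the limits of those of $n^{-1}\ln C_n$. To second
order, these follow from Eq.~(\ref{lnC}) applied to the sum of the $n$
operators $Y$. Thus $\ln\lambda$ has the form (\ref{lnC}), with the same
$s$ and with $V$ replaced by
\begin{equation*}
V'=V+2\sum_{j\ge1}{\rm Cov}(y_0,y_j),
\end{equation*}
where $y_j$ is the value of $\langle\psi|Y\ket\psi$ in run $j$.

Each $y_j$ has variance at most $V$. Runs $0$ and $j$ are separated by at
least $jT_{\rm w}$, and the flip process is reversible with spectral gap
$2\gamma$. Hence $|{\rm Cov}(y_0,y_j)|\le Ve^{-2\gamma jT_{\rm w}}$, and
$V'\le V\coth\gamma T_{\rm w}$. Equation~(\ref{meter}) now holds with $n$
and $V'$ in place of $N$ and $V$. The same measurement gives
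Eq.~(\ref{long}) for one sensor. For $N$ sensors operated independently,
the QFI adds.

\emph{Part (iii).} During a time $\delta$ adjacent to $t_l$, store the
state of the sensor in an ancilla and expose an auxiliary qubit in
$\ket+$ in its place. Attach $-K_l\otimes\sigma_y/\delta$ to the start of
this time and $K_l\otimes\sigma_y/\delta$ to its end. Here $K_l$ acts on
the stored state and $\sigma_y$ on the auxiliary qubit. By
Eq.~(\ref{heis}), the pair contributes the Heisenberg operator of $K_l$
multiplied by
\begin{equation*}
[\sigma_x\sin\phi+\sigma_y(\cos\phi-1)]/\delta .
\end{equation*}
This factor and its derivative with respect to $\omega$ are bounded
uniformly in $\delta$. As $\delta\to0$ they converge to $b(t_l)\sigma_x$
and $f(t_l)\sigma_x$, unless a flip occurs exactly at $t_l$, which has
probability zero. The operator $\sigma_x$ acts as the identity on $\ket+$,
and the interruption changes the other Heisenberg operators and their
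derivatives by $O(\delta)$. By dominated convergence, $s$ and $V$ tend to
their values for the scheme containing $b(t_l)K_l$. Parts (i) and (ii)
therefore extend to that scheme. \hfill$\square$

\end{document}
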